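# A conformally covariant scaling limit for the components of hyperbolic random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random geometric graph on Poisson$(n)$ uniform points in a ball of radius $R_n=2(d-1)^{-1}\log(n/\nu)$ in $d$-dimensional hyperbolic space, where points within distance $R_n$ are joined. For all $d\ge2$ and $\nu>0$ we prove a dichotomy. Either the largest component has expected size $n^{1-o(1)}$, or the rescaled empirical measures of all the components converge jointly to a collection of random measures on the boundary sphere whose law is covariant under every Möbius transformation. The second alternative holds on a non-trivial interval of $\nu$ in every dimension. For $d=2$ it holds throughout the subcritical phase. It yields a joint limit law for the component sizes and the exact form of the limiting two-point function. The limit is carried by the clusters of a Poisson process of horoballs.

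*Keywords:* hyperbolic spaces, random geometric graphs, Poisson point process, percolation, conformal measures.

## 1. Introduction

The hyperbolic random geometric graph of Krioukov et al. [15] is a standard model for sparse networks with power-law degrees and clustering. Owada and Yogeshwaran [19] studied its $d$-dimensional version $HG_n(R_n;\alpha,\zeta)$, in which points are sampled at curvature $-\alpha^2$ and joined at curvature $-\zeta^2$. They counted copies of a fixed tree in order to describe the nested, tree-like groups of vertices seen in simulations. They also observed a change in connectivity at $\alpha=\zeta$, where the points are uniform in the space in which they are joined.

Counts of fixed trees see only bounded parts of the graph. In this article we determine the large-scale component structure at $\alpha=\zeta$. The graph is built around a centre, and its law is invariant only under rotations. We show that its scaling limit is nevertheless covariant under the whole isometry group of hyperbolic space.

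Sections 1.1 and 1.2 review earlier work and describe our results informally. Section 2 contains the definitions and statements, and Section 3 the proofs. The tools for Poisson processes are collected in Section 4.

### 1.1. Components of hyperbolic random graphs

Let $L_{n,1}\ge L_{n,2}\ge\cdots$ be the component sizes. Most earlier results concern $d=2$, $\zeta=1$, $R_n=2\log(n/\nu)$. Following Bode, Fountoulakis and Müller [4], Fountoulakis and Müller [9] proved that for $\alpha=1$ a giant component appears at a critical value $\nu_{\rm crit}\in(0,\infty)$.

| Regime | Component sizes | Results from |
|---|---|---|
| $1/2<\alpha<1$ | $L_{n,1}\sim cn$, $\;L_{n,2}=\Theta((\log n)^{1/(1-\alpha)})$ | [9], [14] |
| $\alpha>1$ | $L_{n,1}=n^{1/(2\alpha)+o(1)}$ | [8] |
| $\alpha=1$, $\nu>\nu_{\rm crit}$ | $L_{n,1}\sim cn$, $\;L_{n,2}=o(n)$ | [9] |
| $\alpha=1$, $\nu<\nu_{\rm crit}$ | $L_{n,1}=o(n)$, $\;L_{n,2}=\Omega(n^b)$ for some $b>0$ | [9], [14] |
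| $\alpha=1$, $\nu<\nu_{\rm crit}$ | joint limit law for all $L_{n,j}$ | Corollary 2.3 |

*Table 1. Component sizes for $d=2$.*

Polynomially large subcritical components also occur in growing networks without geometry [2, 18], where branching processes are available. Conformally covariant cluster measures are known for critical planar percolation [6, 10]. Cai and Ding [5] recently obtained conformally invariant limits for critical loop soup clusters in dimensions three to five. For percolation on tessellations of the hyperbolic plane, Lalley [16] determined the dimension of the limit sets of clusters. Our measures are random analogues of those of Patterson and Sullivan [20, 21].

### 1.2. A preview of the results

Let $m=d-1$. We show that $\mathbb E L_{n,1}=n^{\delta/m+o(1)}$ for an exponent $\delta=\delta(\nu)\in(m/2,m]$. Suppose that $\delta<m$. Project each component radially to the unit sphere and divide its counting measure by a deterministic factor $a_n$. These measures converge jointly to a collection $\{\mu_i\}$, and for every Möbius map $g$,
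$$\{g_*(|g'|^\delta\mu_i)\}\overset{d}{=}\{\mu_i\}.$$
No tuning of $\nu$ is needed. The exponent varies with $\nu$ and tends to $m/2$ as $\nu\to0$. To our knowledge, no limit law for these components was known for any $d$ or $\nu$.

The proof has four parts.

1. We realise the graph inside the intersection graph of a Möbius invariant Poisson process of horoballs.
2. We show that long paths of small horoballs are exponentially unlikely whenever connection probabilities tend to zero. Here we use that clusters grow with an exponent above $m/2$, which makes them large enough to catch such paths.
3. The same inequality makes microscopic noise average out, which gives subsequential limits in probability.
4. The Harris–FKG inequality shows that two limits cannot be mutually singular. This gives uniqueness, and uniqueness gives covariance.

For lattices, a property related to the second part is the standing hypothesis of Czajkowski [7].

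We do not prove that $a_n\sim cn^{\delta/m}$. For $d\ge3$, we also do not prove that the point where $\delta$ reaches $m$ is the point where a component of linear size appears.

## 2. Setup and results

### 2.1. The graph

Rescaling the metric reduces the case $\alpha=\zeta$ to $\alpha=\zeta=1$. Fix $d\ge2$ and $\nu>0$, and put $m=d-1$ and $R_n=(2/m)\log(n/\nu)$. Let $\mathbb S$ be the unit sphere of $\mathbb R^d$, with Euclidean distance $|x-y|$ and uniform probability measure $\sigma$. We use hyperbolic polar coordinates $(\varrho,x)\in[0,\infty)\times\mathbb S$.

The vertices of $HG_n$ form a Poisson process on $\{\varrho\le R_n\}$ with intensity
$$n\,\frac{\sinh^m\varrho}{\int_0^{R_n}\sinh^m s\,ds}\,d\varrho\,\sigma(dx).$$
Two vertices are adjacent if their hyperbolic distance is at most $R_n$.

List the components $C_{n,1},C_{n,2},\dots$ in increasing order of the distance of their innermost vertex from the origin. Let $a_n$ be the expected number of vertices whose component meets the central ball $\{\sinh\varrho<2\sinh(R_n/2)\}$. Put
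$$\mu_{n,i}=a_n^{-1}\sum_{(\varrho,x)\in C_{n,i}}\delta_x,$$
with $\mu_{n,i}=0$ if there are fewer than $i$ components. We write $\|\cdot\|_{BL}$ for the bounded Lipschitz norm, which metrises weak convergence of finite measures on $\mathbb S$.

### 2.2. Poisson horoballs

We encode a horoball as $u=(x_u,h_u)\in\mathbb S\times(0,\infty)$. Here $x_u$ is its base point, and its *size* is $h_u=2e^{-t}$, where $t$ is its signed distance from the origin. Two horoballs intersect exactly when
$$q(u,v):=\frac{|x_u-x_v|^2}{h_uh_v}\le1,$$
and we then call them *adjacent*.

A Möbius map $g$ of $\mathbb S$ acts by $g(x,h)=(gx,|g'(x)|h)$. Since $|gx-gy|^2=|g'(x)||g'(y)||x-y|^2$, this action preserves $q$. It also preserves the measure $\Lambda=\sigma(dx)\,mh^{-m-1}dh$.

Let $\omega$ be a Poisson process with intensity $\lambda\Lambda$, where $\lambda=2^m\nu$, and let $G$ be its adjacency graph. The components of $G$ are called *clusters*. We list them as $C_1,C_2,\dots$ in decreasing order of the size of their largest vertex.

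The Möbius group acts transitively on pairs with a given value of $q>0$. Hence the probability that $u$ and $v$ are connected in $\omega\cup\{u,v\}$ is a function $\tau(q(u,v))$. Enlarging $u$ shows that $\tau$ is non-increasing.

### 2.3. The size of the largest component

**Theorem 2.1.** *The limit $\Delta=-\lim_{q\to\infty}\log\tau(q)/\log q$ exists, $\delta:=m-\Delta$ lies in $(m/2,m]$, and*
$$\mathbb EL_{n,1}=n^{\delta/m+o(1)},\qquad a_n=n^{\delta/m+o(1)}.$$
*The exponent $\delta$ is non-decreasing in $\nu$, and $\delta\le m/2+C_d\,\nu$. The threshold $\nu_*=\sup\{\nu:\delta<m\}$ lies in $(0,\infty)$. For $d=2$, we have $\nu_*=\nu_{\rm crit}$.*

### 2.4. The scaling limit

The following is our main result.

**Theorem 2.2.** *Let $d\ge2$ and suppose that $\delta<m$, which holds in particular for all $\nu<\nu_*$. Then each cluster $C$ of $G$ carries a non-zero finite measure $\mu_C$ on $\mathbb S$, a measurable function of $C$, with the following properties.*

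*(i) The graphs $HG_n$ can be coupled with $G$ so that*
$$\sum_{i\ge1}\|\mu_{n,i}-\mu_{C_i}\|_{BL}^2\to0\quad\text{in probability}.$$

*(ii) For every Möbius map $g$, almost surely $\mu_{gC}=g_*(|g'|^\delta\mu_C)$ for all clusters $C$. Hence the unordered collections $\{g_*(|g'|^\delta\mu_C)\}$ and $\{\mu_C\}$ have the same law.*

*(iii) For some $c\in(0,\infty)$,*
$$\mathbb E\sum_C\mu_C(dx)\mu_C(dy)=c\,|x-y|^{-2\Delta}\sigma(dx)\sigma(dy).$$

**Corollary 2.3.** *If $\delta<m$, then $(L_{n,j}/a_n)_{j\ge1}$ converges in law in $\ell^2$ to a sequence $(\mathcal L_j)_{j\ge1}$. Almost surely every $\mathcal L_j$ is positive, and $\mathcal L_1$ is not constant.*

## 3. Proofs

Constants $C,c>0$ may change between lines. They may depend on $d$, $\nu$ and on parameters that have been fixed, but not on $n$. We write $f\asymp g$ if $cg\le f\le Cg$. The Mecke, FKG and BK results that we use are stated in Section 4.

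Stereographic projection, extended to horoballs by the same formula as a Möbius map, gives the *flat model*. It lives on $\mathbb R^m\times(0,\infty)$, has intensity $c_m\lambda h^{-m-1}dx\,dh$, and has the same adjacency rule. It is invariant under Euclidean isometries and under dilations $(x,h)\mapsto(sx,sh)$.

For a subgraph $H$ of $G$, let $H^r$ be the subgraph induced by the vertices of size at most $r$. Its components are the *$r$-cells* of $H$. Clusters are the $\infty$-cells of $G$. For sets $A,B$ of horoballs, $A\leftrightarrow B$ means that a vertex in $A$ is connected to a vertex in $B$.

In either model, put
$$\mathrm{Box}(x,r)=\{(y,h):|y-x|\le r/8,\ r<h\le2r\},$$
with $r\le2$ on the sphere. Boxes have measure $\asymp1$. If $r/2\le r'\le r$ and $|x-y|\le r/4$, then $q\le1/2$ for all pairs in $\mathrm{Box}(x,r)\cup\mathrm{Box}(y,r')$. Thus boxes are cliques, and chains of such neighbouring boxes are connected when all are occupied.

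### 3.1. Lemmas on horoballs

Give the points of $\omega$ independent uniform labels in $[0,1]$. Let $\ell_n=1/\cosh(R_n/2)\asymp n^{-1/m}$.

**Lemma 3.1.** *For large $n$, there is a subgraph $G_n$ of $G$ whose vertices have size at least $\ell_n$. It can be coupled to agree with $HG_n$, including angular coordinates, with probability $1-O(1/n)$. It has the following properties.*

*(a) Whether a point is a vertex depends only on its size and label. Whether two vertices are adjacent depends only on their sizes and the distance between their base points. Adjacency is preserved when a size is increased.*

*(b) Let $\varepsilon>0$ and let $n$ be large. Every point with label at most $1-\varepsilon$ and size in $[\ell_n,1/\varepsilon]$ is a vertex. Two vertices with such sizes are adjacent if $q\le1-\varepsilon$.*

*Proof.* Write $R=R_n$ and map $(\varrho,x)$ to $(x,h)$ with $h=2\sinh(R/2)/\sinh\varrho$. By the hyperbolic law of cosines, two points are adjacent in $HG_n$ exactly when
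$$q\le1-\frac{\sinh^2((\varrho-\varrho')/2)}{\sinh^2(R/2)}.$$
The intensity becomes $\lambda_n\tanh\varrho\cdot\Lambda$ on $\{h\ge\ell_n\}$, where
$$\lambda_n=\frac{\nu(e^R-1)^m}{m\int_0^R\sinh^m s\,ds}.$$

For $m\ge2$ we have $\lambda_n=\lambda(1-me^{-R}+O(Re^{-2R}))<\lambda$, so the vertices are a thinning of $\omega$. For $m=1$ we have $\lambda_n=\lambda/(1-e^{-R})$. Replacing $\lambda_n$ by $\lambda$ then removes $O(1/n)$ vertices in expectation, and changes $a_n$ and $\mathbb EL_{n,1}$ by $O(1)$.

Monotonicity in (a) holds because the ball of radius $R$ around a vertex is convex and contains the origin. For (b), note that $h\le1/\varepsilon$ implies $\varrho\ge R/2-O(1)$. ∎

An *approximation* is a sequence $(H_n,\ell_n)$ of one of two kinds:

- $H_n=G_n$, with $\ell_n$ as above;
- $H_n=G$, with an arbitrary sequence $\ell_n\to0$.

Both kinds satisfy (a) and (b). Vertices of $H_n$ of size at least $\ell_n$ are called *counted*, and $|D|$ is the number of counted vertices in $D$. In both cases, $a_n$ denotes the expected number of counted vertices whose component in $H_n$ contains a vertex of size above $1$. For the second kind we also write $a_n=a(\ell_n)$.

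**Lemma 3.2.** *(i) For disjoint boxes $B,B'$, we have $\mathbb P(B\leftrightarrow B')\ge c\inf_{u\in B,v\in B'}\tau(q(u,v))$.*

*(ii) The limit $\Delta$ exists and $\tau(q)\le Cq^{-\Delta}$. For every $\beta>\Delta$,*
$$\tau(q/s)\le Cs^\beta\tau(q),\qquad q>0,\ s\ge1.\tag{3.1}$$

*(iii) For $\beta>\Delta$, large $n$, $r\le1$ and $\ell_n\le s\le r/2$,*
$$\mathbb P\big(\mathrm{Box}(y,r/2)\leftrightarrow\mathrm{Box}(y,s)\text{ in }H_n^r\big)\ge c(s/r)^\beta.$$

*Proof.* (i) Let $\bar\tau$ be the average of $\tau$ over $B\times B'$. Let $\bar\tau^\circ$ be the same average for paths with no interior vertex in $B\cup B'$. Cut a path at its last vertex in $B$ and at its next vertex in $B'$. The Mecke formula then gives $\bar\tau\le C\bar\tau^\circ$. By independence, $\mathbb P(B\leftrightarrow B')\ge c\bar\tau^\circ$.

(ii) In the flat model let $t(q)=\mathbb P(\mathrm{Box}(0,1)\leftrightarrow\mathrm{Box}(0,1/q))$ for $q\ge2$. FKG gives $t(qq')\ge t(q)t(q')$, and (i) gives $t(q)\ge c\tau(q)$. The horoballs $(e_1/2,1)$ and $(0,1/q)$ are adjacent to every element of the respective boxes. Hence $\tau(q)\ge t(4q)\ge ct(q)$.

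So $\tau\asymp t$, and Fekete's lemma gives the first two claims. It also gives $\tau(s)\ge cs^{-\beta}$. Combined with supermultiplicativity, this is (3.1).

(iii) Choose $q_0$ with $t(q_0)>q_0^{-\beta}$. For some $\varepsilon>0$ this inequality survives if the path must use labels at most $1-\varepsilon$, edges with $q\le1-\varepsilon$, and vertices with $|x|\le1/\varepsilon$ and $\varepsilon\le h\le1/\varepsilon$.

In the flat chart centred at $y$, dilate this event by $\varepsilon rq_0^{-j}/2$ for $j=0,1,\dots$, as long as all the sizes involved exceed $2s$. Join the two ends of the resulting chain to the given boxes by occupying a bounded number of further boxes. Now use (b) and FKG. ∎

Since $\tau$ is monotone, (3.1) also holds for all $s$ bounded below by a positive constant.

We next find a branching structure in the flat model. For a cube $Q$ of side $s$, let $\widehat Q=Q\times(\sqrt m\,s,2\sqrt m\,s]$, which is a clique. Split every cube into $N^m$ children.

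Say that $Q$ is *linked* to its child $Q'$ if some $w\in\omega\cap\big(Q\times(2\sqrt m\,s/N,\sqrt m\,s]\big)$ is adjacent both to a point of $\omega\cap\widehat Q$ and to every element of $\widehat{Q'}$. Links with different parents are independent.

**Lemma 3.3.** *There are $N$ and $\beta_0\in(0,m/2)$ such that every link has probability at least $N^{-\beta_0}$. Consequently $\Delta\le\beta_0<m/2$.*

*Proof.* Take $s=1$. Given that $\widehat Q$ is occupied, choose one of its points $u$ uniformly. Let $\varrho$ be the distance from $x_u$ to the centre $y$ of $Q'$.

If $CN^{-1/2}\le\varrho\le1/3$, then any $w$ with $x_w\in Q$, $|x_w-y|\le\varrho N^{-1/2}$ and $4\varrho^2<h_w\le8\varrho^2$ creates the link. The set of such $w$ has measure $\asymp N^{-m/2}\varrho^{-m}\le C$. Integrating over $x_u$, the link has probability at least $cN^{-m/2}\log N$. This exceeds $N^{-m/2}$ for large $N$.

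A chain of $j$ links has probability at least $N^{-j\beta_0}$. There are two horoballs with $q\ge cN^j$ which are adjacent to all of its first clique and all of its last clique, respectively. Thus $\tau(cN^j)\ge cN^{-j\beta_0}$. ∎

Start this subdivision from a unit cube $Q$. For $x\in Q$, let $f_j(x)$ be the product of $\mathbf 1\{\text{link}\}/\mathbb P(\text{link})$ over the first $j$ links along the cubes containing $x$. Let $\mathcal F_j$ be generated by the points of size above $2\sqrt mN^{-j}$. Then $f_j(x)$ is an $\mathcal F_j$-martingale of mean one. Counting the common ancestors of $x$ and $y$ gives
$$\mathbb Ef_j(x)f_j(y)\le C(|x-y|\vee N^{-j})^{-\beta_0}.\tag{3.2}$$
Hence $Y_j(Q)=\int_Qf_j$ converges in $L^2$ to a limit $Y(Q)$ of mean one.

### 3.2. Long paths of small horoballs

**Proposition 3.4.** *Suppose that $\tau(q)\to0$ as $q\to\infty$. In the flat model, the probability that a path of $G^1$ joins $\{|x|\le1\}$ to $\{|x|>s\}$ is at most $Ce^{-cs}$.*

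*Proof.* Let $B(x,s)$ denote a Euclidean ball in $\mathbb R^m$. For $\eta\in(0,1)$ and $L\ge1$, let $E_\eta(L)$ be the event that a path with sizes in $[\eta,1]$ joins $B(0,L)$ to the complement of $B(0,2L)$. Edges have length at most $1$, so this event depends only on the points based in $B(0,3L)$.

The usual Peierls argument gives constants $p_0,C,c$, depending only on $m$, with the following property. If $\mathbb P(E_\eta(L))\le p_0$, then such a path from $B(0,L)$ leaves $B(0,sL)$ with probability at most $Ce^{-cs}$.

Let $\xi(\eta)\le\infty$ be the least $L\in\{1,2,4,\dots\}$ with $\mathbb P(E_\eta(L))\le p_0$. It is non-increasing in $\eta$. If $\xi$ is bounded, we let $\eta\to0$ and are done. We assume that it is unbounded and derive a contradiction.

Fix $\beta_0<\beta_1<\beta_2<m/2$ and a small $\varepsilon>0$, to be chosen in terms of these exponents. We choose a sequence of pairs $(\eta,L)$ with $L\to\infty$ as follows. If $\xi$ is always finite, take $\eta\to0$ and $L=\xi(\eta)/2$. Otherwise fix $\eta$ with $\xi(\eta)=\infty$ and let $L$ run through the powers of two.

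Put $t=L^{-\varepsilon}$. For large $L$ we have $\mathbb P(E_\eta(L))>p_0$, and either $t\le\eta$ or $\xi(\eta/t)\le2L$.

Let $\mathcal W$ be the graph on the points with sizes in $[\eta,2]$, after all sizes above $1$ have been reduced to $1$. It is a subgraph of $G$, and its vertices of size exactly $1$ have positive intensity. Call a vertex *marked* if its size exceeds $t$.

*Step 1: many pairs of marked vertices are connected.* By scaling, the probability that a path of unmarked vertices meets $B(0,3L)$ and has diameter above $L^{1-\varepsilon/2}$ is at most $C(L/t)^m\exp(-cL^{\varepsilon/2})=o(1)$.

Let $k=\lceil2m/\varepsilon\rceil$ and $L'=L/(4k)$. With probability at least $p_0/2$, some self-avoiding path therefore visits marked vertices $v_0,\dots,v_k$ in order, with $x_{v_0}\in B(0,2L)$ and with consecutive base points at distances in $[L',2L']$.

Let $\chi$ be the expected number of marked vertices at distance in $[L',2L']$ that are connected in $\mathcal W$ to an added vertex of size $1$. The Mecke formula, BK and monotonicity in the size give $p_0/2\le C(L/t)^m\chi^k$. Hence
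$$\chi\ge cL^{-\varepsilon}.\tag{3.3}$$

*Step 2: comparison of moments.* For $s\ge1$, let $X_s$ be the largest number of marked vertices based in $B(0,s)$ that lie in one component of $\mathcal W$. Clearly $\|X_s\|_2\ge c$.

An added vertex $w$ of size at most $1$ is dominated by $(x_w,1)$. Translate the latter over $B(x_w,1)$ and apply the Mecke formula. This gives
$$\mathbb EX_s(\mathcal W\cup\{w\})\le C\,\mathbb E[\mathcal NX_{2s}]\le C\|X_s\|_2,$$
where $\mathcal N$ counts the vertices of size $1$ based in $B(x_w,1)$. Markov's inequality and Lemma 4.2 now yield
$$\|X_s\|_p\le C_p\|X_s\|_2,\qquad p<\infty.\tag{3.4}$$

*Step 3: choice of scale.* Let $A\ge1$ be a constant to be fixed. Let $S(\rho)$ be the expected number of ordered pairs $(v,v')$ of marked vertices, connected in $\mathcal W$, with $|x_v|\le\rho$ and $\rho/A\le|x_v-x_{v'}|\le2\rho$.

Choose $\rho\in\{L',L'/2,\dots\}\cap[1,\infty)$ to maximise $\rho^{-2\beta_2}(S(\rho)+\|X_\rho\|_2^2)$. Write $S=S(\rho)$ and $T^2=S+\|X_\rho\|_2^2$. By (3.3),
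$$cL^{m-2\beta_2-\varepsilon}\le T^2\le C(\rho/t)^{2m}.$$
For small $\varepsilon$, this forces $\rho\ge L^{(m-2\beta_2)/(4m)}$. Thus $\rho\to\infty$, and we can make $1/t$ smaller than any prescribed positive power of $\rho$ by decreasing $\varepsilon$.

Let $X_s^*$ be the maximum of the translates of $X_s$ with centres in $B(0,C\rho)$. Take $p\ge4$ with $m/p\le\beta_2-\beta_1$. A covering argument, (3.4) and the choice of $\rho$ give
$$\|X_s^*\|_4\le C(\rho/s)^{m/p}\|X_s\|_p\le C(s/\rho)^{\beta_1}T,\qquad1\le s\le C\rho.\tag{3.5}$$
The constants here do not depend on $A$.

Split the pairs in the component attaining $X_\rho$ according to whether their distance exceeds $\rho/A$. We get
$$\mathbb EX_\rho^2\le S+\mathbb E[X_\rho X^*_{\rho/A}]\le S+CA^{-\beta_1}T^2.$$
We fix $A$ so large that $T^2\le4S$.

*Step 4: two branching structures catch a connected pair.* Fix unit cubes $Q,Q'$ at distance at least $1$. Fix a compact interval $\Theta\subset(0,\infty)$ containing $|z|/2$ and $A|z|$ for all $z\in Q'-Q$. Constants may now depend on $Q$ and $Q'$.

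For $\theta\in\Theta$, put $\kappa=\theta/\rho$. Let $\mathcal W_\theta$ be the copy of $\mathcal W$ dilated by $\kappa$, built from the points of $\omega$ with sizes in $[\kappa\eta,2\kappa]$. Let $\Pi$ be the set of its connected pairs of marked vertices with $x_v\in Q$, $x_{v'}\in Q'$ and $\theta/A\le|x_v-x_{v'}|\le2\theta$.

Let $J$ be the largest integer with $N^{-J}\ge\kappa/t$. For $x\in Q\cup Q'$, let $E_x$ be the event that the clique of the generation-$J$ cube containing $x$ has a point of $\omega$ based within distance $\kappa$ of $x$. Then $\mathbb P(E_x)\ge ct^m$, and such a point is adjacent to any marked vertex of $\mathcal W_\theta$ based at $x$. Put
$$f(x)=f_J(x)\frac{\mathbf 1_{E_x}}{\mathbb P(E_x)},\qquad Z_\theta=\frac1S\sum_{(v,v')\in\Pi}f(x_v)f(x_{v'}).$$
If $Z_\theta>0$, then $\widehat Q\leftrightarrow\widehat{Q'}$. The three objects $f|_Q$, $f|_{Q'}$ and $\mathcal W_\theta$ are independent.

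We claim that $\mathbb EZ_\theta^2\le C$. For $x,y$ in the same unit cube, let $K(x,y)=\mathbb Ef(x)f(y)$. By (3.2), $K(x,y)\le C|x-y|^{-\beta_0}$ if $|x-y|>C\kappa/t$, and $K(x,y)\le C\rho^{\beta_0}t^{-m}$ otherwise. Since $2\beta_0<m$, for small $\varepsilon$ we have
$$\int K(x,y)^2dy\le C+C\rho^{2\beta_0-m}t^{-3m}\le C.\tag{3.6}$$
Now
$$S^2\,\mathbb EZ_\theta^2=\mathbb E\sum_{(v,v'),(w,w')\in\Pi}K(x_v,x_w)K(x_{v'},x_{w'}).$$

First take the terms in which the two pairs lie in different components. By BK, they contribute at most the integral of the summand against the square of the mean measure of $\Pi$. By translation invariance, both spatial marginals of that measure are at most $CS$ times Lebesgue measure. So Cauchy–Schwarz and (3.6) bound this contribution by $CS^2$.

The remaining terms contribute at most $\mathbb E[\#\Pi\cdot U^2]$, where
$$U=C\sum_{j\ge0:\,2^j\le\rho}2^{j\beta_0}X^*_{C2^{-j}\rho}+C\rho^{\beta_0}t^{-m}X^*_{C/t}.$$
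Here the $X^*$ are computed after undoing the dilation. As $\beta_1>\beta_0$, (3.5) gives $\|U\|_4^2\le CS$ for small $\varepsilon$. The same splitting into equal and different components gives
$$\|\#\Pi\|_2^2\le CS^2+\|\#\Pi\|_2\|X^*_{C\rho}\|_4^2,$$
so $\|\#\Pi\|_2\le CS$. This proves the claim.

*Step 5: conclusion.* Let $Z=\int_\Theta Z_\theta\,\theta^{m-1}d\theta$. It is bounded in $L^2$ as $L\to\infty$.

The mean measure of the base points $(x,x+z)$ of $\Pi$ is the restriction to $Q\times Q'$ of $cS\theta^{-m}dx\,\psi_\theta(dz)$. Here $\psi_\theta$ is the dilation by $\theta$ of an isotropic probability measure on $\{1/A\le|z|\le2\}$. By the choice of $\Theta$, we have $\int_\Theta\psi_\theta(dz)\,d\theta/\theta=c|z|^{-m}dz$ on $Q'-Q$. For fixed $j$ and large $L$, therefore,
$$\mathbb E[Z\mid\mathcal F_j]=c\int_Q\int_{Q'}\frac{f_j(x)f_j(y)}{|x-y|^m}\,dy\,dx\ge cY_j(Q)Y_j(Q').$$

Let $Z_\infty$ be a weak subsequential limit of $Z$ in $L^2$. It satisfies the same inequality for all $j$, so $Z_\infty\ge cY(Q)Y(Q')$. It also vanishes off the event $\{\widehat Q\leftrightarrow\widehat{Q'}\}$. Hence
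$$\mathbb P(\widehat Q\leftrightarrow\widehat{Q'})\ge\mathbb P(Y(Q)>0)^2.$$
The right side is positive and does not depend on the cubes. By the Mecke formula, the left side is at most $C\tau(c\operatorname{dist}(Q,Q')^2)$, with constants that do not depend on the cubes either. This contradicts $\tau\to0$. ∎

### 3.3. Moment estimates for cells

In Sections 3.3–3.5 we work on the sphere, assume that $\tau\to0$, and fix $\beta\in(\Delta,m/2)$. The scales $r,s$ are powers of two not exceeding $1$. The graph $H$ is $G$ or $H_n$.

For a cell $D$, let $(x_D,h_D)$ be its largest vertex, called its *top*. Let $\operatorname{diam}D$ be the diameter of its set of base points. Apply the Mecke formula to the top, and Proposition 3.4 in the chart centred there. For $A\ge0$ we get
$$\mathbb E\,\#\{s\text{-cells }D\text{ of }H:\ h_D>s/2,\ \operatorname{diam}D\ge As\}\le Cs^{-m}e^{-cA}.\tag{3.7}$$

A *function of cells* depends only on the labelled points of the cell. For such a function $F$, put
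$$\|F\|_r^2=\mathbb E\sum_{r\text{-cells }D}F(D)^2.$$
We also put $\varphi(r)=r^m/\tau(1/r)$. By (3.1),
$$\varphi(s)\le C(s/r)^{m-\beta}\varphi(r),\qquad s\le r.\tag{3.8}$$

Fix $h_0\le1$ and let $r\le h_0$. An $r$-cell is *attached* if it is connected in $H$ to a vertex of size above $h_0$. It is *$\varepsilon$-regular* if $h_D>\varepsilon r$ and $\operatorname{diam}D\le r/\varepsilon$.

**Lemma 3.5.** *Let $F\ge0$ be a function of cells. With sums over $r$-cells,*
$$\mathbb E\sum_{D\text{ attached}}F(D)\le C\tau(1/r)\,\mathbb E\sum_DF(D)\Big[\Big(\frac{h_D}r\Big)^{m/2}+\Big(\frac{\operatorname{diam}D}r\Big)^m\Big].\tag{3.9}$$
*Suppose that $\|F\|_s\le K(s/r)^{m/2-\beta}$ for all $s\le r$. Then the left side is at most $CKr^{-m/2}\tau(1/r)$. The cells that are not $\varepsilon$-regular contribute at most $C\varepsilon^{m/2-\beta}Kr^{-m/2}\tau(1/r)$.*

*Proof.* Let $w$ have size $h\ge r$ and let $h_u>h_0$. By (3.1),
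$$\tau(q(w,u))\le C\Big(\frac{hh_u}{r|x_w-x_u|^2}\Big)^\beta\tau(1/r).$$
This is integrable in $u$ because $2\beta<m$. Hence
$$\mathbb P(\text{the cluster of }w\text{ has a vertex of size above }h_0)\le C(h/r)^\beta\tau(1/r).\tag{3.10}$$
When $h>h_0$, the right side is bounded below, so that case is included.

An attached cell $D$ is adjacent to a vertex $w$ of size above $r$ whose component in $H\setminus D$ has a vertex of size above $h_0$. Root $D$ at its top by the Mecke formula and explore it. Given $D$, the remaining points are dominated by a Poisson process of intensity $\lambda\Lambda$. For infinite cells, this follows by exploring the sizes above $\ell$ and letting $\ell\to0$.

Adjacency to $D$ forces $|x_w-x_D|\le\operatorname{diam}D+\sqrt{h_wh_D}$. So the conditional probability of attachment is at most
$$C\tau(1/r)\int_r^\infty(h/r)^\beta\big(\operatorname{diam}D+\sqrt{hh_D}\big)^mh^{-m-1}dh,$$
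which gives (3.9).

The $r$-cells with $h_D\in(s/2,s]$ are $s$-cells. By (3.7), the expected sum over them of the squared bracket in (3.9) is at most $Cr^{-m}$. It is at most $Cr^{-m}e^{-c/\varepsilon}$ if we also require $\operatorname{diam}D>r/\varepsilon$. Apply Cauchy–Schwarz for each $s$ and sum. Cells with $h_D\le\varepsilon r$ arise only for $s<2\varepsilon r$. ∎

Now take an approximation and write $\ell=\ell_n$. For $\ell/2\le r\le1$, define
$$b(r)=1+\mathbb E\sum_{D}|D|,$$
where the sum is over the $r$-cells of $H_n$ adjacent to an added vertex $(x,2r)$. By (a), $b(r)$ does not depend on $x$ and is non-decreasing in $r$. Let $V(r)=\mathbb E\sum|D|^2$, summed over all $r$-cells of $H_n$.

**Lemma 3.6.** *For large $n$, for $\ell/2\le r\le1$ and for $s\le r$,*
$$V(s)^{1/2}\le C(s/r)^{m/2-\beta}r^{-m/2}b(r).\tag{3.11}$$
*Moreover $a_n\to\infty$, and for all $n\ge n_0(r)$,*
$$b(r)\le C\varphi(r)a_n.\tag{3.12}$$

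*Proof.* Let $b^*(r)=\max_{\ell/2\le s\le r}(r/s)^{m-\beta}b(s)$.

Suppose that distinct counted vertices $v,v'$ lie in a common $2s$-cell but not in a common $s$-cell. Take a self-avoiding path from $v$ to $v'$ in $H_n^{2s}$. Let $w$ be the vertex following its last visit to the $s$-cell of $v$. Let $w'$ be the vertex preceding its next visit to the $s$-cell of $v'$. Take $w=v$ if $h_v>s$, and likewise for $w'$.

Then $w$ and $w'$ have sizes in $(s,2s]$. The connections from $v$ to $w$ and from $v'$ to $w'$ within the $s$-cells, and the connection from $w$ to $w'$, occur disjointly. By the Mecke formula, BK and Proposition 3.4, the expected number of such pairs $(v,v')$ is at most $Cs^{-m}b(s)^2$. Since $2(m-\beta)>m$,
$$V(r)\le C\ell^{-m}+C\sum_{\ell/2\le s<r}s^{-m}b(s)^2\le Cr^{-m}b^*(r)^2.\tag{3.13}$$

Next consider the contribution to $b(r)$ of cells with diameter above $Ar$, where $A\ge1$. Average over $x$, and use Cauchy–Schwarz with (3.7) and (3.13). This contribution is at most
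$$C\,\mathbb E\sum_D|D|(\operatorname{diam}D)^m\mathbf 1\{\operatorname{diam}D>Ar\}\le Ce^{-cA}b^*(r).\tag{3.14}$$

Let $s$ attain the maximum in $b^*(r)$, so that $b^*(s)=b(s)$. Let $\Gamma_y$ be the number of counted vertices based within $(A+2)s$ of $y$ that are connected to $\mathrm{Box}(y,2s)$ in $H_n^{4s}$. It is an increasing function of $\omega$. The points in that box are independent of $H_n^s$. So (3.14) gives $\mathbb E\Gamma_y\ge cb(s)$ for a large constant $A$.

If $r\ge4s$, choose at least $c(r/s)^m$ points $y$ within $r/4$ of $x$, at mutual distances above $2(A+2)s$. FKG and Lemma 3.2(iii) give
$$b(r)\ge c\sum_y(s/r)^\beta\,\mathbb E\Gamma_y\ge cb^*(r).$$
If $r<4s$, the same bound follows from monotonicity of $b$. Thus $b^*\le Cb$, and (3.13) gives (3.11).

We may now enlarge $A$ so that (3.14) is at most $b(r)/2$ for every $r$. Define $\Gamma_y$ with $s=r$ and spread the points $y$ over the whole sphere. FKG gives
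$$a_n\ge cr^{-m}b(r)\,\mathbb P\big(\mathrm{Box}(y,2r)\leftrightarrow\{h>1\}\text{ in }H_n\big).$$
By (b), this probability converges to the corresponding one for $G$, which is at least $c\tau(1/r)$ by Lemma 3.2(i). This proves (3.12). Finally, $a_n\ge cb^*(1)\ge c\ell^{\beta-m}\to\infty$. ∎

**Lemma 3.7.** *We have $\tau(q)\asymp q^{-\Delta}$ for $q\ge1$, and $a(\ell)\asymp\ell^{-\delta}$ for $\ell\le1$. In particular, $\tau\to0$ implies $\Delta>0$.*

*Proof.* Take $H=G$ and $h_0=1$. The preceding estimates then hold for every cutoff $\ell\le1$. Let $\ell\le r\le1$. Lemma 3.2(i) gives the first inequality below. The second follows from Lemma 3.5 and (3.11), with (3.10) for the vertices of size above $r$:
$$c\ell^{-m}\tau(1/\ell)\le a(\ell)\le Cr^{-m}\tau(1/r)b(r).$$

Cells of diameter above $Ar$ contribute at most half of $b(r)$. So the Mecke formula and (3.1) give
$$b(r)\le2+C\int_{|y-x|\le Cr,\ h\ge\ell}\tau\Big(\frac{|x-y|^2}{2rh}\Big)d\Lambda\le C(r/\ell)^m\tau(r/\ell).$$
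Hence $\tau(qq')\le C\tau(q)\tau(q')$ for $q,q'\ge1$, and Fekete's lemma gives $\tau(q)\ge cq^{-\Delta}$. The upper bound on $a(\ell)$ follows by integrating $\tau(q)\le Cq^{-\Delta}$. ∎

### 3.4. Subsequential limits

A *mass function* is a function $M\ge0$ of the cells and clusters of $G$ with the following properties:

- It is rotation invariant and almost surely finite.
- It is *additive*: almost surely, for $r\le r'\le\infty$, the mass of each $r'$-cell is the sum of the masses of the $r$-cells it contains.
- It satisfies $\|M\|_r\le Cr^{-m/2}\varphi(r)$ for all $r\le1$.

Let $I(M)$ be the expected total mass of the clusters that contain a vertex of size above $1$.

Given an approximation and a cell or cluster $D$ of $G$, consider the component of the top of $D$ in the subgraph of $H_n$ induced by $D$. Let $M_n(D)$ be its number of counted vertices divided by $a_n$. It is zero if the top is not a vertex of $H_n$.

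**Proposition 3.8.** *Every subsequence has a further subsequence along which, almost surely, $M_n(D)\to M(D)$ for all cells and clusters $D$. Here $M$ is a mass function with $I(M)=1$.*

*Proof.* Fix $r\le h_0\le1$ and $\varepsilon>0$. Lemma 3.6 gives
$$\limsup_n\|M_n\|_r\le Cr^{-m/2}\varphi(r).\tag{3.15}$$

Let $a_n\mathcal E_n$ be the number of points of size above $r$, plus the number of counted vertices in attached $r$-cells of $H_n$ that are not $\varepsilon$-regular. By Lemmas 3.5 and 3.6,
$$\limsup_n\mathbb E\mathcal E_n\le C\varepsilon^{m/2-\beta},\tag{3.16}$$
where $C$ does not depend on $r$.

Only finitely many points have size above $\varepsilon r$. By (b), every finite path of $G$ eventually lies in $H_n$. So for large $n$, these points have the same connections in $H_n^{r'}$ as in $G^{r'}$, for every scale $r'\ge r$. Their $r$-cells are also regular in one graph exactly when they are regular in the other.

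Let $D_0$ be a cell or cluster containing a vertex of size above $h_0$. It follows that, almost surely for large $n$,
$$0\le M_n(D_0)-\sum_{D\subset D_0\text{ regular}}M_n(D)\le\mathcal E_n,\tag{3.17}$$
where the sum is over $\varepsilon$-regular $r$-cells of $G$.

Fix $\beta'\in(\beta,m/2)$ and put $y_n=M_n\wedge r^{m-\beta'}$. By (3.9), (3.15) and (3.8), replacing $M_n$ by $y_n$ in the sum in (3.17) changes it in $L^1$ by at most
$$C_\varepsilon\,\tau(1/r)\|M_n\|_r^2\,r^{\beta'-m}\le C_\varepsilon r^{\beta'-\beta}$$
for large $n$.

Let $\pi$ be the mean measure of the regular $r$-cells. It is finite. Pass to a subsequence along which $y_n$ converges weakly in $L^2(\pi)$ to some $y$, simultaneously for all dyadic $r$ and $\varepsilon$.

Now let $D_0$ be the $r'$-cell of the $i$-th largest point of $\omega$. Take $D_0$ to be empty if this cell does not exist or has no vertex of size above $h_0$. Expand
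$$\mathbb E\Big(\sum_{D\subset D_0\text{ regular}}(y_n-y)(D)\Big)^2$$
as a sum over pairs $(D,D')$.

The expected number of pairs with $|x_D-x_{D'}|\le5r/\varepsilon$ is at most $C_\varepsilon r^{-m}$. These pairs contribute at most $C_\varepsilon r^{m-2\beta'}$.

A regular cell with a given top is determined by the points within $2r/\varepsilon$ of that top. So the mean measure of all other pairs of regular cells is a restriction of $\pi\otimes\pi$. Their contribution is
$$\iint(y_n-y)(D)\,(y_n-y)(D')\,k(D,D')\,\pi(dD)\pi(dD'),$$
where $0\le k\le1$ does not depend on $n$. This tends to zero, because $k$ is a Hilbert–Schmidt kernel and $y_n-y\to0$ weakly.

Letting $r\to0$, then $\varepsilon\to0$ and then $h_0\to0$, we see that $M_n(D_0)$ is Cauchy in probability. Along a further subsequence it converges almost surely for all $i$ and $r'$.

Put $M=\liminf M_n$ along this subsequence. It is a rotation invariant function of cells. The moment bound follows from (3.15) and Fatou's lemma. Additivity follows from (3.16) and (3.17), with $h_0=r$ and $\varepsilon\to0$.

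Finally take $h_0=r=1$, and consider the number of vertices whose expectation defines $a_n$. Divided by $a_n$, it is at most $\mathcal E_n$ plus a sum over regular $1$-cells of $H_n$. That sum is bounded in $L^{3/2}$ by Hölder's inequality and Lemma 3.6, since the number of regular cells is dominated by a Poisson variable. With (3.16) this gives uniform integrability, so $I(M)=1$. ∎

### 3.5. Uniqueness

**Lemma 3.9.** *Let $M$ be a mass function with $I(M)>0$. For every small $\varepsilon$ there is $c>0$ such that the following holds for all $r\le1$ and $y\in\mathbb S$. With probability at least $c$, some $\varepsilon$-regular $r$-cell $D$ has $|x_D-y|\le r\sqrt\varepsilon/4$ and $M(D)\ge c\varphi(r)$.*

*Proof.* Take $h_0=1$. By additivity, $I(M)$ is the expected mass of the attached $r$-cells. By Lemma 3.5 and (3.8), regular cells supply at least half of it when $\varepsilon$ is small, uniformly in $r$. Then (3.9) gives
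$$\mathbb E\sum_{D\text{ regular}}M(D)\ge cr^{-m}\varphi(r).$$

The expected number of regular cells is at most $Cr^{-m}$, and $\|M\|_r^2\le Cr^{-m}\varphi(r)^2$. By Cauchy–Schwarz, the expected number of regular cells with $M(D)\ge c\varphi(r)$ is at least $cr^{-m}$.

By rotation invariance, the number of these cells whose top is based in the given cap has mean at least $c$. It is dominated by a Poisson variable of bounded mean, so it is positive with probability at least $c$. ∎

**Proposition 3.10.** *Two mass functions with $I(M)=I(M')$ agree almost surely.*

*Proof.* For a cell or cluster $D_0$, the sum of $M(D)\wedge M'(D)$ over the $r$-cells $D\subset D_0$ decreases as $r\downarrow0$. By dominated convergence, its limit is a mass function lying below both $M$ and $M'$. After subtracting it from both, we may assume that these sums tend to zero. Take $h_0=1$. Dominated convergence then gives
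$$\mathbb E\sum_{\text{attached }r\text{-cells }D}M(D)\wedge M'(D)\to0\qquad(r\to0).\tag{3.18}$$

Suppose that $I(M)=I(M')>0$. Choose $\varepsilon$ so that Lemma 3.9 applies to both, and let $r\le1/2$.

For $y\in\mathbb S$, let $D_y$ be the $2r$-cell containing the points of $\mathrm{Box}(y,r)$. It is empty if the box is. Define
$$F_y=\liminf_{s\to0}\sum\big\{M(D):\ D\subset D_y\text{ an }s\text{-cell},\ |x_D-y|\le2r/\varepsilon\big\},$$
and define $F'_y$ in the same way from $M'$. Adding a point to $\omega$ can only enlarge $D_y$, and it does not change the $s$-cells for small $s$. So $F_y$ and $F_y'$ are increasing.

A point of $\mathrm{Box}(y,r)$ based within $r\sqrt\varepsilon/8$ of $y$ is adjacent to the cell given by Lemma 3.9. Such a point exists with probability at least $c$, independently of $G^r$. Hence each of the events $\{F_y\ge c\varphi(r)\}$ and $\{F'_y\ge c\varphi(r)\}$ has probability at least $c$.

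The increasing event that $D_y$ is attached has probability at least $c\tau(1/r)$, by Lemma 3.2(i). By FKG,
$$\mathbb E\big[(F_y\wedge F'_y)\mathbf 1\{D_y\text{ attached}\}\big]\ge c\varphi(r)\tau(1/r)=cr^m.$$
Sum this over at least $cr^{-m}$ points $y$ at mutual distances above $4r/\varepsilon$. By additivity, the expectation in (3.18) at scale $2r$ is at least $c$, which is a contradiction.

Thus $I(M)=I(M')=0$, and both functions vanish on attached cells. Any given $r$-cell is attached with positive conditional probability given $G^r$, since one adjacent point of size above $1$ suffices. So both functions vanish on all cells, and hence on all clusters. ∎

### 3.6. Proof of the scaling limit

*Proof of Theorem 2.2.* Since $\Delta>0$, we have $\tau\to0$. By Propositions 3.8 and 3.10, $M_n\to M$ in probability for every cell and cluster. The mass function $M$ is the same for all approximations.

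Let $C$ be a cluster with a vertex of size above $h_0$. Let $\mu_{n,C}$ be $a_n^{-1}$ times the counting measure of the base points of the vertices counted by $M_n(C)$. As in (3.17), for large $n$,
$$\Big\|\mu_{n,C}-\sum_{D\subset C\text{ regular}}M_n(D)\delta_{x_D}\Big\|_{BL}\le\mathcal E_n+\frac r\varepsilon M_n(C).$$
Hence $\mu_{n,C}$ converges in probability to a measure $\mu_C$ of mass $M(C)$, and this limit is the same for all approximations. In particular,
$$\frac1{a(\ell)}\sum_{v\in C,\ h_v\ge\ell}\delta_{x_v}\to\mu_C\quad\text{in probability as }\ell\to0.\tag{3.19}$$
So $\mu_C$ is a function of the unlabelled cluster.

To see that $\mu_C\ne0$, fix a horoball $u$. Choose points $y$ within $\sqrt{\varepsilon rh_u}/2$ of $x_u$, at mutual distances above $5r/\varepsilon$. Their number can be made to tend to infinity as $r\to0$. The events of Lemma 3.9 at these points are independent. For small $r$, each gives a cell of positive mass adjacent to $u$. By the Mecke formula, every cluster has positive mass.

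*(i)* Use $G_n$. For fixed $r$ and large $n$, its components with a vertex of size above $r$ correspond in order to the finitely many clusters with such a vertex. For these, $\mu_{n,i}=\mu_{n,C_i}$.

All other components are $r$-cells. By Lemma 3.6 and (3.8), the expected sum of their squared masses is at most $Cr^{m-2\beta}$ for large $n$. The same bound holds for the remaining clusters. Let $r\to0$.

*(ii)* For rotations the claim is clear from (3.19). The function $a(\ell)$ is monotone, and $a(\ell)\asymp\ell^{-\delta}$. By Helly's theorem there is a sequence $\ell\to0$ along which $a(\ell/s)/a(\ell)\to A(s)$ for all $s>0$. Here $A$ is non-decreasing and $A(s)\asymp s^\delta$.

Let $g$ not be a rotation. Applying (3.19) to $g\omega$, which has the law of $\omega$, gives
$$\frac1{a(\ell)}\sum_{v\in C}\mathbf 1\{h_v\ge\ell/|g'(x_v)|\}\,\delta_{gx_v}\to\mu_{gC}.$$
The level sets of $|g'|$ are $\sigma$-null. By rotation invariance, any fixed $\sigma$-null set is almost surely $\mu_C$-null. Partition $\mathbb S$ into thin bands between level sets, and compare with (3.19) on each band. This gives
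$$\mu_{gC}=g_*\big(A(|g'|)\mu_C\big).$$

Suppose that none of $g_1$, $g_2$ and $g_1g_2$ is a rotation. Applying the last identity to all three maps yields
$$A(|g_1'(g_2x)||g_2'(x)|)=A(|g_1'(g_2x)|)\,A(|g_2'(x)|)\quad\text{for almost every }x.$$
Take $g_1,g_2$ with a common fixed point at which their derivatives have moduli $s$ and $t$. Let $x$ tend to that point. Then $A(st)=A(s)A(t)$ whenever $s$, $t$ and $st$ are continuity points of $A$ different from $1$. By monotonicity $A$ is a power, and so $A(s)=s^\delta$.

*(iii)* Let $\mathcal K=\mathbb E\sum_C\mu_C\otimes\mu_C$. By (3.19), Fatou's lemma, the Mecke formula and Lemma 3.7,
$$\mathcal K\le C|x-y|^{-2\Delta}\sigma(dx)\sigma(dy).$$
The diagonal terms vanish in the limit because $2\delta>m$. Thus $\mathcal K$ is finite, non-zero and does not charge the diagonal.

By (ii), the measure $|x-y|^{-2\delta}\mathcal K$ is Möbius invariant. The group acts transitively on pairs of distinct points. So this measure is a multiple of the invariant measure $|x-y|^{-2m}\sigma(dx)\sigma(dy)$. ∎

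*Proof of Corollary 2.3.* Decreasing rearrangement is a contraction in $\ell^2$. So (i) gives convergence to the ordered masses of the clusters. These are positive. There are infinitely many of them: since $\tau\to0$, any fixed number of sufficiently small boxes at distinct locations are pairwise unconnected with high probability.

With positive probability, the two heaviest clusters both contain vertices of size above some fixed $\varepsilon$. Adding a point of size above $4/\varepsilon$ merges them. By additivity, this strictly increases the largest mass. By the Mecke formula, $\mathcal L_1$ cannot be constant. ∎

### 3.7. Proof of Theorem 2.1

*The exponent.* Lemmas 3.2 and 3.3 give $0\le\Delta<m/2$. Monotonicity in $\nu$ is clear. By the Mecke formula,
$$\mathbb E\sum_jL_{n,j}^2\le Cn+C\iint_{h_u,h_v\ge\ell_n}q(u,v)^{-\Delta}\,d\Lambda\,d\Lambda\le C\ell_n^{-2\delta}.$$
In the same way $a_n\le C\ell_n^{-\delta}$.

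For the lower bounds, let $\beta>\Delta$. Take $c\ell_n^{-m}$ disjoint boxes $\mathrm{Box}(y,\ell_n)$ with $|y-x|\le1/4$. By Lemma 3.2(iii), each is connected to $\mathrm{Box}(x,1)$ in $G_n$ with probability at least $c\ell_n^\beta$. So $a_n$ and $\mathbb EL_{n,1}$ are both at least $c\ell_n^{\beta-m}$.

*Small $\nu$.* We use the path decomposition of Gracar, Lüchtrath and Mörters [11]. Send the base point of one horoball to infinity. For $q>1$, $\tau(q)$ is then the probability that $(0,1/q)$ is connected to a vertex of size at least $1$ in the flat model.

Let $e(u,v)=1\wedge q(u,v)^{-m}$. For non-adjacent $u,v$,
$$\int_{h_w\le h_u\wedge h_v}e(u,w)e(w,v)\,\Lambda(dw)\le C_m\,e(u,v).$$
Indeed, if $|x_w-x_u|\ge|x_u-x_v|/2$, then $e(u,w)\le C_me(u,v)(h_w/h_v)^m$, while $\int e(w,v)\,dx_w=C_m(h_wh_v)^{m/2}$. The other case is symmetric.

Consider induced paths from $u$ to $v$ with $j$ interior vertices, all smaller than both ends. Split such a path at its largest interior vertex and use induction. Since the Catalan numbers are at most $4^j$, the expected number of these paths is at most $(4C_m\lambda)^je(u,v)$. For small $\lambda$, the sum over $j$ is at most $2e(u,v)$.

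Now cut a shortest path to $\{h\ge1\}$ at its successive records of size. After integration over the base point, a step from size $h$ to size $h'>h$ has weight at most $C_m\lambda(h/h')^{m/2}dh'/h'$. Hence
$$\tau(q)\le C\sum_{k\ge0}q^{-m/2}\frac{(C_m\lambda\log q)^k}{k!}=Cq^{-m/2+C_m\lambda}.$$
This gives $\delta\le m/2+C_d\,\nu$ for small $\nu$, and hence for all $\nu$ after enlarging $C_d$. In particular $\nu_*>0$.

*Large $\nu$, for $d\ge3$.* In the flat model, the occupied boxes among $\mathrm{Box}(z/4,1)$, $z\in\mathbb Z^m$, form a Bernoulli site percolation. It is supercritical for large $\nu$. Then $\inf\tau>0$, so $\delta=m$.

*The case $d=2$.* Let $G_{\ge1}$ be the flat model restricted to sizes at least $1$. With $h=e^y$, this is the continuum model of [9]. Its percolation threshold is $\nu_{\rm crit}$, and $HG_n$ has a giant component for $\nu>\nu_{\rm crit}$ [9]. Thus $\nu_*\le\nu_{\rm crit}$.

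Let $\nu<\nu'<\nu_{\rm crit}$. By Lemma 3.7, it remains to show that $\tau\to0$ at $\nu$. The argument is in the spirit of Aizenman and Newman [1]. An edge *covers* the points strictly between its two base points. Let $p_\nu(L)$ be the probability that no edge of $G_{\ge1}$ of length at most $L$ covers $0$.

If $u_1,\dots,u_4$ have increasing base points, then
$$q(u_1,u_2)q(u_3,u_4)\le q(u_1,u_3)q(u_2,u_4).$$
So interlacing edges lie in the same component. Consequently, if a finite component spans an interval longer than $L$, no edge of length at most $L$ covers its rightmost base point.

By the Mecke formula, the expected number of finite components whose span contains $0$ and has length in $(L,2L]$ is at most $CLp_{\nu'}(L)$ at parameter $\nu'$. On the other hand, each dyadic scale independently supplies an edge covering $0$ with probability bounded below. There is no infinite component at $\nu'$. So
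$$\sum_{L\text{ dyadic}}Lp_{\nu'}(L)=\infty.$$

The same independent trials give $p_{\nu'-\nu}(L)\le CL^{-2\gamma}$ for some $\gamma\in(0,1)$. By superposition, $p_{\nu'}\le p_\nu\,p_{\nu'-\nu}$. Hence $L^{1-\gamma}p(L)$ is unbounded, where $p=p_\nu$. Let $L\to\infty$ along its dyadic record values. Then
$$\int_0^Lp(y/4)\,dy\le CLp(L).\tag{3.20}$$

Let $\mathcal U$ be the set of points not covered by edges of length at most $L$. We claim that, for $0<y\le L$,
$$\mathbb P(0,y\in\mathcal U)\le Cp(L)p(y/4).\tag{3.21}$$
Put $I=[3y/4,5y/4]$. Whether an edge of length at most $y/4$ covers $y$ depends only on the points based in $I$. This is independent of the event $E$ that $0$ is not covered by an edge of length at most $L$ with no endpoint in $I$.

With probability at least $c$, no point in $I$ has size above $y$, and no point at any $x<0$ has size at least $(|x|+3y/4)^2/y$. In that case no edge joins $I$ to $(-\infty,0)$. So FKG gives $p(L)\ge c\mathbb P(E)$, which proves (3.21).

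By (3.20), (3.21) and the second moment method, $\mathcal U\cap[L,2L]$ has positive length with probability at least $c$. The same holds for $\mathcal U\cap[-2L,-L]$.

Also, with probability at least $c$, no point at any $x$ has size at least $\max(L,|x|-2L)^2/L$. In that case no edge longer than $L$ has an endpoint in $[-2L,2L]$.

These three events are decreasing. So with probability at least $c$, no path of $G_{\ge1}$ joins $[-L,L]$ to the complement of $[-2L,2L]$. Rescaling and letting $L\to\infty$ gives the same statement for the full flat model, at every scale.

Dilation by $2$ is mixing, so almost surely this event occurs at arbitrarily large scales. Hence every cluster has a bounded set of base points, and $\mathbb P(\mathrm{Box}(0,1)\leftrightarrow\mathrm{Box}(x,1))\to0$ as $|x|\to\infty$. By Lemma 3.2(i), $\tau\to0$. ∎

## 4. Appendix

### 4.1. Facts about Poisson point processes

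Let $\omega$ be a Poisson process with a diffuse $\sigma$-finite intensity $\mu$. Write $D_wF=F(\omega\cup\{w\})-F(\omega)$. The following results can be found in [17, Chapters 4 and 18–20].

*Mecke formula.* For $F\ge0$,
$$\mathbb E\sum^{\ne}_{w_1,\dots,w_k\in\omega}F(w_1,\dots,w_k,\omega)=\int\mathbb EF(w_1,\dots,w_k,\omega\cup\{w_1,\dots,w_k\})\,d\mu^k.$$

*Harris–FKG inequality.* Two increasing square-integrable functions of $\omega$ have non-negative covariance.

*First chaos bound.* For square-integrable $F$, we have $\int(\mathbb ED_wF)^2\mu(dw)\le\operatorname{Var}F$.

*Russo formula.* For finite $\mu$ and bounded $F$, we have $\frac d{ds}\mathbb E_{s\mu}F=\int\mathbb E_{s\mu}D_wF\,\mu(dw)$.

We also need the following form of the van den Berg–Kesten (BK) inequality [3]. When $\mathcal A$ is a product, it is the usual bound for the disjoint occurrence of increasing events.

**Lemma 4.1.** *Let $\mathcal A$ be a measurable family of $k$-tuples of finite sets, and let $\omega_1,\dots,\omega_k$ be independent copies of $\omega$. Then*
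$$\mathbb P(\exists\,(A_i)\in\mathcal A:\ A_i\subset\omega\text{ pairwise disjoint})\le\mathbb P(\exists\,(A_i)\in\mathcal A:\ A_i\subset\omega_i).$$

*Proof.* By monotone convergence, we may assume that $\mu$ is finite. Take a shared process of intensity $(1-s)\mu$ and $k$ private processes of intensity $s\mu$, all independent. Let $g(s)$ be the probability that the shared points can be distributed among the private processes so that these contain a tuple in $\mathcal A$.

If an added shared point is pivotal, then so is the same point added to at least one of the private processes. The Russo formula gives $g'\ge0$. Hence $g(0)\le g(1)$. ∎

### 4.2. A tail bound for the largest component

The next lemma adapts Hutchcroft's universal tightness theorem [12] to Poisson vertices of unbounded degree. See [13] for a related use of supermultiplicativity to study limit sets of clusters.

Fix any symmetric measurable adjacency relation and a set of finite measure, whose points we call marked. Let $X(\omega)$ be the largest number of marked points in one component.

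**Lemma 4.2.** *Let $s$ be a positive integer with $\mathbb P(X(\omega\cup\{w\})\ge s)\le1/16$ for all $w$. Then $\mathbb P(X\ge4k^2s)\le258\cdot2^{-k}$ for all integers $k\ge4$.*

*Proof.* Let $A=\{X\ge s\}$. Take a finite rooted tree in the graph with at least $4k^2s$ marked points. Repeatedly remove a minimal descendant subtree that contains at least $s$ marked points.

If every removed subtree contains at most $2ks$ marked points, then at least $k$ subtrees are removed. So $A$ occurs $k$ times disjointly, which has probability at most $16^{-k}$.

Otherwise some removed subtree has a root $w$ whose branches contain at least $2ks$ marked points in total, and fewer than $s$ each. The branches can be grouped into $k$ disjoint sets, each of which realises $A$ together with $w$. By Lemma 4.1, this has probability at most
$$\mathbb P(\exists\,w\in\omega_0:\ \omega_i\cup\{w\}\in A\text{ for }i=1,\dots,k),$$
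where $\omega_0,\dots,\omega_k$ are independent copies of $\omega$.

The probability that at least $k/2$ of $\omega_1,\dots,\omega_k$ lie in $A$ is at most $2^k16^{-k/2}=2^{-k}$. If fewer do, then $w$ is pivotal for at least $k/2$ of them. Put $P(w)=\mathbb ED_w\mathbf 1_A\le1/16$. By the first chaos bound, this last case has probability at most
$$2^k\int P^{k/2}d\mu\le2^k16^{2-k/2}\int P^2d\mu\le256\cdot2^{-k}.\qquad∎$$

## References

1. M. Aizenman and C. M. Newman. Discontinuity of the percolation density in one-dimensional $1/|x-y|^2$ percolation models. *Comm. Math. Phys.* 107 (1986).
2. S. Banerjee, S. Bhamidi, R. van der Hofstad and R. Ray. Non-equilibrium coagulation processes and subcritical percolation on evolving networks. Preprint (2025).
3. J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. *J. Appl. Probab.* 22 (1985).
4. M. Bode, N. Fountoulakis and T. Müller. On the largest component of a hyperbolic model of complex networks. *Electron. J. Combin.* 22 (2015).
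5. Z. Cai and J. Ding. Scaling limit of critical loop soup clusters in three, four, and five dimensions. arXiv:2609.08702.
6. F. Camia, R. Conijn and D. Kiss. Conformal measure ensembles for percolation and the FK-Ising model. In *Sojourns in Probability Theory and Statistical Physics II*, Springer (2019).
7. J. Czajkowski. One-point boundaries of ends of clusters in percolation in $\mathbb H^d$. arXiv:1804.05948.
8. R. Diel and D. Mitsche. On the largest component of subcritical random hyperbolic graphs. arXiv:2003.02156.
9. N. Fountoulakis and T. Müller. Law of large numbers for the largest component in a hyperbolic model of complex networks. *Ann. Appl. Probab.* 28 (2018).
10. C. Garban, G. Pete and O. Schramm. Pivotal, cluster, and interface measures for critical planar percolation. *J. Amer. Math. Soc.* 26 (2013).
11. P. Gracar, L. Lüchtrath and P. Mörters. Percolation phase transition in weight-dependent random connection models. *Adv. Appl. Probab.* 53 (2021).
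12. T. Hutchcroft. Power-law bounds for critical long-range percolation below the upper-critical dimension. *Probab. Theory Related Fields* 181 (2021).
13. T. Hutchcroft and M. Pan. Dimension jump at the uniqueness threshold for percolation in $\infty+d$ dimensions. arXiv:2412.15895.
14. M. Kiwi and D. Mitsche. On the second largest component of random hyperbolic graphs. *SIAM J. Discrete Math.* 33 (2019).
15. D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat and M. Boguñá. Hyperbolic geometry of complex networks. *Phys. Rev. E* 82 (2010).
16. S. P. Lalley. Percolation clusters in hyperbolic tessellations. *Geom. Funct. Anal.* 11 (2001).
17. G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press (2017).
18. P. Mörters and N. Schleicher. The largest subcritical component in inhomogeneous random graphs of preferential attachment type. arXiv:2503.05469.
19. T. Owada and D. Yogeshwaran. Sub-tree counts on hyperbolic random geometric graphs. arXiv:1802.06105.
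20. S. J. Patterson. The limit set of a Fuchsian group. *Acta Math.* 136 (1976).
21. D. Sullivan. The density at infinity of a discrete group of hyperbolic motions. *Publ. Math. IHÉS* 50 (1979).
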